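\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem*{maintheo}{Theorem \ref{theo:main}}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rot}{Rot}
\newcommand{\R}{\mathbb R}
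\newcommand{\id}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\down}{^{\downarrow}}

\title{Optimal Cosserat rotations for all convex isotropic shear-stretch
energies by a characterization of the spectrum of the symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a real diagonal matrix $D$ and an isotropic function $\Phi$ of a symmetric
matrix, we study the rotations which minimize
\[
W:\SO(n)\to\R,\qquad W(R\,;D):=\Phi(\sym(RD)).
\]
For $\Phi(S)=\|S-\id\|^2$ and $D>0$, Borisov, Fischle and Neff showed that the
optimal rotations are block-diagonal and pair consecutive singular values. We
prove that this pairing is optimal for every convex $\Phi$ and every $D$, and
that it accounts for all minimizers if $\Phi$ is strictly convex. To treat
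arbitrary $\Phi$, we show that the ordered spectrum of $\sym(RD)$ defines an
open map from $\SO(n)$ onto an explicit convex polytope. It follows that, for
convex $\Phi$, every local minimizer is global in every dimension. Finally, we
minimize the complete quadratic Cosserat energy, including its volumetric term.
The minimizers have a closed form when the shear modulus exceeds the couple
modulus. In the opposite range the minimum is one of finitely many explicit
values, and computing it is NP-hard in general.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Cosserat theory, relaxed polar factors,
majorization, signed singular values, moment polytope, local minimizers.

\noindent\textbf{AMS subject classification:} 15A18, 15A42, 22E46, 74A35, 74G65.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

Our subject is the following minimization problem on the rotation group.

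\begin{prob}\label{prob:opt}
Let $n\ge2$ and $D=\diag(d_1,\dots,d_n)$ with
\begin{equation}\label{eq:chamber}
d_1\ge d_2\ge\dots\ge d_{n-1}\ge|d_n|.
\end{equation}
Let $\Phi:\Sym(n)\to\R$ be isotropic, i.e., invariant under orthogonal
conjugation. Find the global and the local minimizers $R\in\SO(n)$ of
\[
W(R\,;D):=\Phi(\sym(RD)).
\]
\end{prob}

Here $\sym A$, $\skw A$ and $\dev A$ are the symmetric, skew-symmetric and
trace-free parts of $A$. Matrices carry the Frobenius inner product and norm.
We write $x\down$ for the decreasing rearrangement of $x\in\R^n$ and
\[
\Lambda(A):=\text{the decreasingly ordered eigenvalues of }\sym A.
\]
Thus $W(R\,;D)=\phi(\Lambda(RD))$ with the symmetric function
$\phi(x):=\Phi(\diag x)$.

Let $\Pi(y)$ be the convex hull of the permutations of $y\in\R^n$. The
majorization $x\prec y$ means $x\in\Pi(y)$. It is \emph{strict} if
$x\down\ne y\down$. The function $\phi$ is \emph{Schur-convex} if $x\prec y$
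implies $\phi(x)\le\phi(y)$, and \emph{strictly} so if strict majorization
gives strict inequality. A (strictly) convex symmetric function is (strictly)
Schur-convex. It remains so when an arbitrary function of $\sum_jx_j$ is added.

\subsection{Previous results}

Put $h:=\lfloor n/2\rfloor$ and
\[
m_i:=\tfrac12(d_{2i-1}+d_{2i}),\qquad \delta_i:=\tfrac12(d_{2i-1}-d_{2i}),
\qquad 1\le i\le h.
\]
These numbers are nonnegative. With $\Rot(\theta)$ the planar rotation by
$\theta$, we define the \emph{block rotations}
\[
T(\alpha):=\Rot(\alpha_1)\oplus\dots\oplus\Rot(\alpha_h)\;[\,\oplus\,1\,]\in\SO(n).
\]
A bracketed last entry of this kind is present only for odd $n$.

Grioli's theorem says that for $D>0$ the identity minimizes $\|RD-\id\|^2$,
see \cite{NLM}. Fischle and Neff found that other rotations take over when the
skew-symmetric part is weighted less than the symmetric part. They obtained
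formulae for these \emph{relaxed polar factors} in dimensions two and three
\cite{FN1,FN2}; see \cite{FN3} for a survey. The result in general dimension is
our starting point.

\begin{theo}[Borisov, Fischle and Neff \cite{BFN}]\label{theo:BFN}
Let $d_1>\dots>d_n>0$. The minimizers of $\|\sym(RD-\id)\|^2$ on $\SO(n)$ are
the block rotations $T(\alpha)$ with $m_i\cos\alpha_i=\min(1,m_i)$.
\end{theo}

Repeated entries of $D$ are also discussed in \cite{BFN}, and the same energy
is minimized over $\OO(n)$ in \cite{NFB}. Two questions are left open in
\cite{BFN}. The first asks for the optimal rotations of the complete quadratic
energy
\begin{equation}\label{eq:quad}
W_{\rm q}(R\,;D):=\mu\|\dev\sym(RD-\id)\|^2+\mu_c\|\skw(RD-\id)\|^2
+\frac\kappa2\big(\tr(RD-\id)\big)^2 .
\end{equation}
The second asks for the local extrema of the energy in Theorem~\ref{theo:BFN},
and in particular whether its local minimizers are global. Birtea, Ca\c su and
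Com\u anescu \cite{BCC} settled the second question for $n\le3$ by computing
Hessians. We know of no earlier solution of the first question for $n\ge3$, or
of the second for $n\ge4$.

We answer both questions, and we show that the pairing in
Theorem~\ref{theo:BFN} is common to all convex isotropic energies. On the box
$\mathcal A:=\prod_{i=1}^h[-m_i,m_i]$ define the affine map
\[
p(a):=(a_1+\delta_1,\,a_1-\delta_1,\,\dots,\,a_h+\delta_h,\,a_h-\delta_h\;[\,,d_n\,]).
\]
Let $\Delta(d)\subset\R^n$ be the convex polytope of
Definition~\ref{defi:pattern}. It is described by $O(n^2)$ explicit linear
inequalities in $\binom n2$ variables. Our main result reads as follows.

\begin{maintheo}
In the setting of Problem~\ref{prob:opt} the following holds.
\begin{enumerate}
\item[(a)] If $\phi$ is Schur-convex, in particular if $\Phi$ is convex, then
\[
\inf_{R\in\SO(n)}W(R\,;D)=\inf_{a\in\mathcal A}\phi(p(a)).
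\]
\item[(b)] If $\phi$ is strictly Schur-convex, then $R$ is a global minimizer
if and only if $RD$ is orthogonally similar to some $T(\alpha)D$ for which
$a=(m_i\cos\alpha_i)_i$ minimizes $\phi\circ p$ on $\mathcal A$.
\item[(c)] For arbitrary $\phi$, a rotation $R$ is a local (global) minimizer
if and only if $\Lambda(RD)$ is a local (global) minimizer of $\phi$ on
$\Delta(d)$. If $\Phi$ is convex, every local minimizer is global.
\end{enumerate}
\end{maintheo}

For $\Phi(S)=\|S-\id\|^2$ we have $\phi(p(a))=2\sum_i(a_i-1)^2+\text{const}$,
and we recover Theorem~\ref{theo:BFN}.

\subsection{Solution strategy and related work}

The proof in \cite{BFN} lists all critical points and compares their energies.
Our proof of (a) uses no critical points. Write $A=S+K$ with $S$ symmetric and
$K$ skew-symmetric. For every $c\in\R$, the singular values of $c\id+K$ come in
equal pairs, and $A-(c\id+K)=S-c\id$. Mirsky's perturbation inequality
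\cite{Mirsky}, applied with suitable values of $c$, then shows that
$\Lambda(RD)$ always majorizes some $p(a)$.

For (b) we adopt the central idea of \cite{BFN}, the orthogonal reduction of a
critical point to blocks of size at most two. We extend it to all matrices
whose spectrum $\Lambda$ is minimal in the majorization order.

For (c) we view $A\mapsto\sym A$ as the real moment map of the inclusion
$\gl(n,\R)\subset\mathfrak{so}(n,n)$. This part applies established theory.
That the image is some convex polytope is a special case of a theorem of O'Shea
and Sjamaar \cite[Thm.~3.1]{OS}, who also describe such polytopes locally.
Openness for Hamiltonian manifolds is due to Sjamaar and Knop
\cite{Sjamaar,Knop}, and the link with branching rules goes back to Heckman
\cite{Heckman}. Our inequalities come from the branching rule of Littelmann and
of Berenstein and Zelevinsky \cite{Littelmann,BZ}, which we quote. The passage
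from that rule to real matrices, including openness, is proved directly below.

\subsection{Interpretation in Cosserat mechanics}

A Cosserat material has a deformation gradient $F$ and an independent
microrotation $\overline R\in\SO(n)$. Its strain energy is a function of
$\overline R^TF$. Every real $F$ can be written as $F=UDV^T$ with
$U,V\in\SO(n)$ and $D$ as in \eqref{eq:chamber}. Then $\overline R^TF$ is
orthogonally similar to $RD$, where $R=V^T\overline R^TU$. Hence
Problem~\ref{prob:opt} covers all $F$, including singular and
orientation-reversing ones. Since
\begin{equation}\label{eq:pyth}
\|\skw(RD)\|^2=\|D\|^2-\|\sym(RD)\|^2,
\end{equation}
it also covers \eqref{eq:quad}, with shear modulus $\mu>0$, couple modulus
$\mu_c\ge0$ and bulk modulus $\kappa\ge0$. For strictly convex $\Phi$,
Theorem~\ref{theo:main} says that the material law selects only the angles of
the optimal relative rotation. Its planes are selected by $F$.

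\medskip
{\it Section~\ref{sec:major} proves the majorization inequality, and
Section~\ref{sec:minimal} analyzes the matrices for which it cannot be strict.
Section~\ref{sec:polytope} determines all possible spectra.
Section~\ref{sec:min} deduces the main theorem, and Section~\ref{sec:quad}
treats the energy \eqref{eq:quad}. Section~\ref{sec:end} records the limits of
the results.}

\section{A majorization inequality for the symmetric part of a real matrix}
\label{sec:major}

In this section we show that every rotation can be replaced by a block rotation
whose spectrum is smaller in the majorization order.

\begin{defi}
The vector $s(A)$ of \emph{signed singular values} of $A\in\R^{n\times n}$
lists the singular values in decreasing order, the last one being given the
sign of $\det A$. We put $\Orb(d):=\{A: s(A)=d\}$.
\end{defi}

Thus $\Orb(d)=\{UDV^T:U,V\in\SO(n)\}$. This is the set of matrices which are
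orthogonally similar to some $RD$ with $R\in\SO(n)$.

\begin{exa}[Matrices of size two]\label{exa:two}
Let $B\in\R^{2\times2}$ with $s(B)=(\sigma,\sigma')$, and put
$m=(\sigma+\sigma')/2$, $\delta=(\sigma-\sigma')/2$. Then $B$ is conjugate
under $\SO(2)$ to some
\[
\Rot(\theta)\diag(\sigma,\sigma')=m\Rot(\theta)+\delta\Rot(\theta)\diag(1,-1).
\]
The last summand is symmetric with eigenvalues $\pm\delta$. Hence
$\Lambda(B)=(a+\delta,a-\delta)$, where $a=m\cos\theta$. We call $a$ the
\emph{center} of $B$. Multiplying $B$ by a rotation moves the center through
$[-m,m]$ and preserves $s(B)$.

We call $B$ a \emph{proper block} if it is not symmetric. This is equivalent to
$|a|<m$. The center of a proper block can therefore move in both directions,
and
\begin{equation}\label{eq:proper}
a-\delta<\sigma',\qquad a+\delta>-\sigma'.
\end{equation}
\end{exa}

Applying the example to each block gives
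\begin{equation}\label{eq:torus}
\Lambda(T(\alpha)D)=p(a)\down,\qquad a_i=m_i\cos\alpha_i.
\end{equation}

Let $\|X\|_{(r)}$ be the sum of the $r$ largest singular values of $X$.
Mirsky's inequality \cite{Mirsky} states that the sum of any $r$ of the numbers
$\big||s_j(A)|-|s_j(B)|\big|$ is at most $\|A-B\|_{(r)}$. We need its signed
form.

\begin{lem}[Signed Mirsky inequality]\label{lem:mirsky}
If $w\in\{0,\pm1\}^n$ has $r\ge1$ nonzero entries, then
$\ip{w}{s(A)-s(B)}\le\|A-B\|_{(r)}$ for all $A,B\in\R^{n\times n}$.
\end{lem}

\begin{proof}
If $\det A\det B\ge0$, this follows at once from Mirsky's inequality. Otherwise
the segment from $A$ to $B$ contains a singular matrix $C$. Add the
inequalities for $(A,C)$ and $(C,B)$, and use
$\|A-C\|_{(r)}+\|C-B\|_{(r)}=\|A-B\|_{(r)}$.
\end{proof}

\begin{lem}[Choice of the shift]\label{lem:shift}
Let $w$ be as in Lemma~\ref{lem:mirsky}, let $S\in\Sym(n)$ and put
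$\xi=\Lambda(S)$. There is $c\in\R$ with
\[
\|S-c\id\|_{(r)}=\ip{w\down}{\xi}-c\sum_jw_j .
\]
\end{lem}

\begin{proof}
The left side is the maximum of $\sum_iv_i(\xi_i-c)$ over all
$v\in\{0,\pm1\}^n$ with $r$ nonzero entries. By rearrangement we may take $v$
decreasing. So it equals $\max_{0\le j\le r}L_j$, where
\[
L_j:=\sum_{i\le j}(\xi_i-c)-\sum_{i>n-r+j}(\xi_i-c).
\]
The increments $L_j-L_{j-1}=\xi_j+\xi_{n-r+j}-2c$ are nonincreasing in $j$.
Let $l$ be the number of entries of $w$ equal to $1$. Choose $c$ so that the
increments are nonnegative for $j\le l$ and nonpositive for $j>l$. Then the
maximum is $L_l$, which is the right side.
\end{proof}

We can now prove the main result of this section.

\begin{theo}[Majorization by pairing]\label{theo:major}
For every $A\in\Orb(d)$ there is $a\in\mathcal A$ with $p(a)\prec\Lambda(A)$.
\end{theo}

\begin{proof}
Put $S=\sym A$, $K=\skw A$ and $\xi=\Lambda(A)$. Fix signs
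$\epsilon_i\in\{\pm1\}$ and the vertex $a^\epsilon=(\epsilon_im_i)_i$ of
$\mathcal A$. We claim that
\begin{equation}\label{eq:dual}
\ip{w}{p(a^\epsilon)}\le\ip{w\down}{\xi}
\qquad\text{whenever }\ \epsilon_i(w_{2i-1}+w_{2i})\le0\ \text{ for all }i.
\end{equation}
Every $w\in\R^n$ satisfies this hypothesis for some $\epsilon$, and
$\ip{w\down}{\xi}$ is the maximum of $\ip w\cdot$ on $\Pi(\xi)$. The claim thus
shows that no hyperplane strictly separates the compact convex sets
$p(\mathcal A)$ and $\Pi(\xi)$. They must intersect, as asserted.

To prove the claim, first let $w\in\{0,\pm1\}^n$ have $r\ge1$ nonzero entries,
and take $c$ from Lemma~\ref{lem:shift}. Define $w'$ by replacing
$(w_{2i-1},w_{2i})$ with $(-w_{2i},-w_{2i-1})$ whenever $\epsilon_i=-1$. The
$i$-th pair of entries of $p(a^\epsilon)$ is $(d_{2i-1},d_{2i})$ if
$\epsilon_i=1$, and $(-d_{2i},-d_{2i-1})$ otherwise. Hence
\[
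\ip{w}{p(a^\epsilon)}=\ip{w'}{d},\qquad w'_{2i-1}+w'_{2i}=-|w_{2i-1}+w_{2i}|.
\]
If $K$ has eigenvalues $\pm\mathrm ik_1,\dots,\pm\mathrm ik_h\,[\,,0\,]$, then
\[
s(c\id+K)=(x_1,x_1,\dots,x_h,x_h\;[\,,c\,]),\qquad x_i=\sqrt{c^2+k_i^2}\ge|c|.
\]
Consequently
\[
\ip{w'}{s(c\id+K)}=-\sum_i|w_{2i-1}+w_{2i}|\,x_i\;[\,+\,w_nc\,]\le c\sum_jw_j .
\]
Lemmas~\ref{lem:mirsky} and~\ref{lem:shift} now give
\[
\ip{w'}{d}\le\ip{w'}{s(c\id+K)}+\|S-c\id\|_{(r)}\le\ip{w\down}{\xi}.
\]

For general $w$ and $\tau>0$, let $w^\tau$ have the entry $\sgn w_j$ where
$|w_j|>\tau$, and $0$ elsewhere. It arises from $w$ by applying an odd
nondecreasing function to each entry. Therefore $w^\tau$ inherits the
hypothesis in \eqref{eq:dual}, and
\[
w=\int_0^\infty w^\tau\,d\tau,\qquad w\down=\int_0^\infty(w^\tau)\down\,d\tau.
\]
Integrating the inequalities for $w^\tau$ proves \eqref{eq:dual}.
\end{proof}

\section{Block structure of critical points and of minimal matrices}
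\label{sec:minimal}

We now study the matrices for which the majorization in
Theorem~\ref{theo:major} cannot be made strict.

\begin{defi}
A matrix $A\in\Orb(d)$ is \emph{minimal} if there is no $A'\in\Orb(d)$ with
$\Lambda(A')\prec\Lambda(A)$ strictly. It is \emph{paired} if it is
orthogonally similar to some $T(\alpha)D$.
\end{defi}

The aim is to show that minimal matrices are paired. Two observations will be
used repeatedly. By Theorem~\ref{theo:major} and \eqref{eq:torus}, a minimal
$A$ has $\Lambda(A)=p(a)\down$ for some $a\in\mathcal A$. Moreover, every
orthogonal direct summand of a minimal matrix is minimal for its own signed
singular values. Indeed, a strict improvement of the summand would preserve
$s(A)$ and strictly improve $\Lambda(A)$.

The next lemma extends the block decomposition of critical points in
\cite{BFN}, which is the case $H=\sym A-\id$.

\begin{lem}[Block lemma]\label{lem:block}
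Let $H\in\Sym(n)$ satisfy $\ip{H}{\Omega A}=0$ for all skew-symmetric $\Omega$.
Suppose that $\sym A$ acts as a scalar on each eigenspace of $H$. Then $A$ is
orthogonally similar to a direct sum of proper blocks and a diagonal matrix.
\end{lem}

\begin{proof}
Put $S=\sym A$ and $K=\skw A$. The first hypothesis says $HA^T=AH$. Since
$HS=SH$, we get $HK=-KH$. So $K$ maps $E_u:=\ker(H-u\id)$ into $E_{-u}$. For
each $u>0$ take a singular value decomposition of $K:E_u\to E_{-u}$, and on
$E_0$ take the real normal form of $K$. This gives an orthonormal basis of
eigenvectors of $H$ which consists of vectors in $\ker K$ and of pairs $x,y$
with $Kx=ky$, $Ky=-kx$ and $k>0$. In this basis $S$ is diagonal.
\end{proof}

\begin{lem}\label{lem:minblock}
The conclusion of Lemma~\ref{lem:block} holds for every minimal $A$.
\end{lem}

\begin{proof}
Put $S=\sym A$, $\xi=\Lambda(A)$, $P=p(\mathcal A)$ and $\Pi=\Pi(\xi)$. The set
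$P\cap\Pi$ is nonempty, and by minimality it consists of permutations of $\xi$.
Hoffman's error bound for polyhedra \cite{Hoffman} provides a constant $C$ with
$\dist(x,P\cap\Pi)\le C\dist(x,\Pi)$ for $x\in P$. Since $|x|^2$ is Lipschitz
on $P$, there is $M>0$ such that
\[
\psi(x):=|x|^2+M\dist(x,\Pi)\ge|\xi|^2=\psi(\xi)\qquad\text{for all }x\in P.
\]
The function $\psi$ is symmetric and convex. By Theorem~\ref{theo:major}, the
matrix $A$ minimizes $\psi\circ\Lambda$ on $\Orb(d)$.

A symmetric convex function of the eigenvalues is convex on $\Sym(n)$
\cite{Davis}. Hence $\Psi(X):=\|X\|^2+M\dist(\Lambda(X),\Pi)$ is strictly
convex on $\Sym(n)$. Varying $A$ along $e^{\tau\Omega}A$ shows that the
directional derivatives of $\Psi$ at $S$ are nonnegative on the linear space
$\{\sym(\Omega A):\Omega^T=-\Omega\}$. Thus some subgradient
$H\in\partial\Psi(S)$ is orthogonal to this space.

Now $S$ is the unique minimizer of $\Psi-\ip H\cdot$. It is therefore fixed by
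every orthogonal conjugation which fixes $H$. So $S$ is scalar on each
eigenspace of $H$, and Lemma~\ref{lem:block} applies.
\end{proof}

It remains to compare two blocks at a time. This leads to subproblems of sizes
three and four.

\begin{lem}[Size three]\label{lem:three}
Let $B$ be a proper block with $s(B)=(\sigma,\sigma')$. If $B\oplus(e)$ is
minimal, then $\sigma'\ge|e|$.
\end{lem}

\begin{proof}
Let $A=B\oplus(e)$, $d=s(A)$ and $\Lambda(B)=(a+\delta,a-\delta)$. For some
$b\in[-m_1,m_1]$, the vector $\Lambda(A)$ is a permutation of
$p(b)=(b+\delta_1,b-\delta_1,d_3)$. The function $\psi(x)=\sum_j(x_j-b)^2$
attains its minimum over $p(\mathcal A)$ at $p(b)$. By
Theorem~\ref{theo:major}, $A$ minimizes $\psi\circ\Lambda$ on $\Orb(d)$.

As a function of the center of $B$, this energy is $2(a-b)^2+\text{const}$. The
center can move in both directions, so $a=b$. Comparing traces gives $e=d_3$,
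and then $\delta=\delta_1$. The singular values of $B$ are therefore $d_1,d_2$.
We conclude that $\sigma'=d_1-2\delta_1=d_2\ge|e|$.
\end{proof}

\begin{lem}[Size four]\label{lem:four}
Let $B,C$ be proper blocks with $s(B)=(\sigma,\sigma')$ and
$s(C)=(\rho,\rho')$. If $B\oplus C$ is minimal, then $\sigma'\ge\rho$ or
$\rho'\ge\sigma$.
\end{lem}

\begin{proof}
Let $d=s(B\oplus C)$ and $\xi=\Lambda(B\oplus C)$. We have
$\min(\sigma',\rho')\le d_4$: equality holds if $\sigma',\rho'\ge0$, and
otherwise the minimum is at most $-|d_4|$. Hence \eqref{eq:proper} gives
\begin{equation}\label{eq:ends}
\xi_4<d_4,\qquad \xi_1>-d_4 .
\end{equation}

Attach to a matrix of size two the interval between the eigenvalues of its
symmetric part. If two such intervals are not nested, then both endpoints of
one are strictly larger than the corresponding endpoints of the other. Shifting
the upper interval down and the lower one up by the same small amount produces
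a strictly majorized list of endpoints. By minimality, the intervals of $B$ and
$C$ are nested.

We also have $\xi=p(a)\down$ for some $a\in\mathcal A$. Suppose that the
intervals $I_l=[a_l-\delta_l,a_l+\delta_l]$, $l=1,2$, are not nested. Let $I_i$
be the upper and $I_j$ the lower one. By \eqref{eq:ends},
\[
a_j-\delta_j=\xi_4<d_{2j}=m_j-\delta_j,\qquad
a_i+\delta_i=\xi_1>-d_{2i}=-m_i+\delta_i .
\]
So $a_j<m_j$ and $a_i>-m_i$, and the same shift is possible inside
$\mathcal A$. This contradicts minimality.

Both pairs of intervals are thus equal to $[\xi_4,\xi_1]$, $[\xi_3,\xi_2]$. In
particular, the lengths $\sigma-\sigma'$, $\rho-\rho'$ agree with $d_1-d_2$,
$d_3-d_4$ up to order. Sum their squares and use
$\|B\|^2+\|C\|^2=|d|^2$. Together with the determinant this yields
\[
\sigma\sigma'+\rho\rho'=d_1d_2+d_3d_4,\qquad
\sigma\sigma'\cdot\rho\rho'=d_1d_2\cdot d_3d_4 .
\]
After exchanging $B$ and $C$ if necessary, $\sigma\sigma'=d_1d_2$. Both blocks
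are nonzero, so $d_2>0$. Since $\sigma\le d_1$ and $|\sigma'|\le d_2$, we get
$(\sigma,\sigma')=(d_1,d_2)$. Then $\rho=d_3\le\sigma'$.
\end{proof}

\begin{theo}[Rigidity of the pairing]\label{theo:rigid}
Every minimal matrix is paired.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:minblock} we may assume
$A=B_1\oplus\dots\oplus B_k\oplus E$, with proper blocks $B_j$ and a possibly
empty diagonal matrix $E$. Write $s(B_j)=(\sigma_j,\sigma_j')$ and order the
blocks by decreasing $\sigma_j+\sigma_j'$. Lemma~\ref{lem:four} gives
$\sigma_j'\ge\sigma_{j+1}$, because the other alternative forces all four
numbers to be equal. Lemma~\ref{lem:three} gives $\sigma_k'\ge|e|$ for every
entry $e$ of $E$. So the concatenation of $s(B_1),\dots,s(B_k),s(E)$ satisfies
\eqref{eq:chamber}. It has the same absolute values and the same product as
$d$, hence it equals $d$.

Each $B_j$ is paired by Example~\ref{exa:two}. It remains to see that $E$ is
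paired, which is trivial in size one. In larger size, put $D'=\diag s(E)$.
Since $E$ is minimal, $\Lambda(E)=\Lambda(TD')$ for a block rotation $T$. Then
$\|\sym(TD')\|=\|E\|=\|TD'\|$. So $TD'$ is symmetric, and it is orthogonally
similar to $E$.
\end{proof}

\section{The polytope of all spectra of the symmetric part}
\label{sec:polytope}

Energies which are not Schur-convex, and local questions, require the whole
image of the map $R\mapsto\Lambda(RD)$. Let $e_1,\dots,e_n$ be the standard
basis of $\R^n$. For $1\le r\le j\le n-1$ put
\[
\beta_{rj}:=e_j-e_{j+1}\quad(j\le n-2),\qquad
\beta_{r,n-1}:=e_{n-1}-(-1)^re_n .
\]

\begin{defi}\label{defi:pattern}
Given a real array $t=(t_{rj})_{1\le r\le j\le n-1}$, set $t_{r,r-1}:=0$ and
\[
d^{(n)}:=d,\qquad d^{(r)}:=d^{(r+1)}-\sum_{j=r}^{n-1}t_{rj}\beta_{rj}.
\]
We call $t$ a \emph{pattern} for $d$ if
\begin{equation}\label{eq:pattern}
0\le t_{rj}-t_{r,j-1}\le\ip{d^{(r+1)}}{\beta_{rj}}\quad(r\le j\le n-1),
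\qquad t_{r+1,j+1}\le t_{rj}\quad(r\le j\le n-2).
\end{equation}
The polytope $\Delta(d)$ is the set of those vectors $d^{(1)}$ which arise from
a pattern and have weakly decreasing entries.
\end{defi}

\begin{exa}
For $n=2$ we get the segment of all $(d_1-t,d_2-t)$ with $0\le t\le d_1+d_2$,
as in Example~\ref{exa:two}. For $n=3$, the numbers $t_{22}$, $t_{11}-t_{22}$
and $t_{12}-t_{11}$ range independently from $0$ to $d_2-d_3$, $d_1-d_2$ and
$d_2+d_3$, respectively. Eliminating them shows that $\xi\in\Delta(d)$ if and
only if
\begin{align*}
d_1+d_2-d_3&\ge\xi_1+\xi_2-\xi_3\ge d_1-d_2+d_3\ge\xi_1-\xi_2+\xi_3\\
&\ge-d_1+d_2+d_3\ge-\xi_1+\xi_2+\xi_3\ge-d_1-d_2-d_3 .
\end{align*}
\end{exa}

We first set up the representation theory. Let $G$ be the identity component of
$\SO(n,n)$. Its Lie algebra $\mathfrak g$ consists of the matrices
\[
\diag(\Omega_1,\Omega_2)+\widehat A,\qquad
\widehat A:=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},
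\]
with $\Omega_1,\Omega_2$ skew-symmetric and $A\in\R^{n\times n}$. An element
$(U,V)$ of the maximal compact subgroup $\SO(n)\times\SO(n)$ conjugates
$\widehat A$ to $\widehat{UAV^T}$. The matrices $\widehat{\diag x}$ form a
split Cartan subalgebra with roots $\pm e_i\pm e_j$, and \eqref{eq:chamber} is
its dominant chamber.

We embed $\GL^+(n)$ into $G$ by letting $g$ act as $g$ on the vectors $(v,v)$
and as $g^{-T}$ on the vectors $(v,-v)$. Then $Q\in\SO(n)$ becomes $(Q,Q)$, and
$Z\in\gl(n)$ becomes $\diag(\skw Z,\skw Z)+\widehat{\sym Z}$. This identifies
$\gl(n)$ with the Levi subalgebra whose roots are $e_i-e_j$.

For a dominant integral weight $\nu$, let $M(\nu)$ be the real irreducible
$\mathfrak g$-module with highest weight $\nu$. It has an inner product for
which transposed elements of $\mathfrak g$ act by adjoint operators. We call
$(\nu,\eta)$ a \emph{branching pair} if $M(\nu)$ contains the irreducible
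$\gl(n)$-module with highest weight $\eta$. We quote the following rule.

\begin{prop}[{Branching rule \cite[Thms.~2.8, 3.11, 3.12]{BZ}}]\label{prop:BZ}
Let $\nu$ be dominant integral and $\eta_1\ge\dots\ge\eta_n$. Then $(\nu,\eta)$
is a branching pair if and only if there is an integer pattern for $d=\nu$ with
$d^{(1)}=\eta$.
\end{prop}

To match the notation of \cite{BZ}, read the simple roots
$\beta_{r,n-1},\dots,\beta_{rr}$ for $r=1,\dots,n-1$ as a word. It is a fully
commutative reduced word for $w_{\rm o}(I)^{-1}w_{\rm o}$, where $I$ is the set
of simple roots of $\gl(n)$. Its string cone consists of the nonnegative arrays
in which, for any two letters adjacent in the Dynkin diagram, the earlier
coordinate is at least the later one. The bounds involving $d^{(r+1)}$ in
\eqref{eq:pattern} are condition (3) of \cite[Thm.~2.8]{BZ}. See also
\cite{Littelmann}, and \cite{Kalmbach} for this particular pair of algebras.

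The set
\[
\mathcal C:=\{(d,\xi): d\text{ satisfies \eqref{eq:chamber}},\ \xi\in\Delta(d)\}
\]
is a linear image of a rational polyhedral cone of pairs $(d,t)$. Hence it is
closed. By Proposition~\ref{prop:BZ}, it consists of the finite nonnegative
combinations of branching pairs.

Next we parametrize $\Orb(d)$. Let $\omega_1,\dots,\omega_n$ be the fundamental
weights and write $d=\sum_ic_i\omega_i$ with $c_i\ge0$. The group $G$ acts on
each $M(\omega_i)$ up to sign, hence on $\prod_i\mathbb P(M(\omega_i))$. Let
$y^+$ be the tuple of highest weight lines, and let $Y$ be its orbit under
$\SO(n)\times\SO(n)$. This is a compact connected real analytic manifold. It is
$G$-invariant by the Iwasawa decomposition. We represent $y\in Y$ by unit
vectors $y_i$ and define $A(y)\in\R^{n\times n}$ by
\[
\ip{A(y)}{Z}=\sum_ic_i\ip{\widehat Zy_i}{y_i}\qquad(Z\in\R^{n\times n}).
\]
Then $A(y^+)=D$ and $A((U,V)y)=UA(y)V^T$, so that $A(Y)=\Orb(d)$. The matrix
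$S(y):=\sym A(y)$ satisfies
\begin{equation}\label{eq:moment}
\ip{S(y)}{Z}=\sum_ic_i\ip{Zy_i}{y_i}\qquad(Z\in\gl(n)).
\end{equation}
For integers $N_i\ge0$, we realize $M(\sum_iN_i\omega_i)$ as the highest
component of $\bigotimes_iM(\omega_i)^{\otimes N_i}$. It is spanned by the
tensors $\bigotimes_iy_i^{\otimes N_i}$ with $y\in Y$.

The first lemma is a law of large numbers for highest weights, in the spirit of
\cite{Heckman,KW}.

\begin{lem}[Necessity]\label{lem:nec}
$\Lambda(A(y))\in\Delta(d)$ for every $y\in Y$.
\end{lem}

\begin{proof}
After acting by $\SO(n)$ we may assume $S:=S(y)=\diag\xi$ with $\xi$
decreasing. For $N\in\mathbb N$ put $N_i=\lfloor Nc_i\rfloor$,
$\nu_N=\sum_iN_i\omega_i$ and $v=\bigotimes_iy_i^{\otimes N_i}\in M(\nu_N)$.
For fixed $Z\in\gl(n)$, equation \eqref{eq:moment} gives
$\ip{Zv}{v}=N\ip SZ+O(1)$ and
\[
|Zv|^2=\ip{Zv}{v}^2+\sum_iN_i\big(|Zy_i|^2-\ip{Zy_i}{y_i}^2\big)
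=N^2\ip SZ^2+O(N).
\]
The $\gl(n)$-isotypic components of $M(\nu_N)$ are mutually orthogonal. Let
$\pi_\eta$ be the squared norm of the component of $v$ with highest weight
$\eta$, so that $\sum\pi_\eta=1$. On that component, the Casimir operator
$\sum_{i,j}E_{ji}E_{ij}$ of the matrix units is the scalar
$|\eta|^2+\sum_{i<j}(\eta_i-\eta_j)\ge|\eta|^2$. The largest eigenvalue of $S$
there is $\ip\eta\xi$. Therefore
\[
\sum_\eta\pi_\eta|\eta|^2\le\sum_{i,j}|E_{ij}v|^2=N^2|\xi|^2+O(N),\qquad
\sum_\eta\pi_\eta\ip\eta\xi\ge\ip{Sv}{v}=N|\xi|^2+O(1).
\]
It follows that $\sum_\eta\pi_\eta|\eta-N\xi|^2=O(N)$. So there are branching
pairs with $(\nu_N,\eta_N)/N\to(d,\xi)$. Since $\mathcal C$ is closed,
$\xi\in\Delta(d)$.
\end{proof}

Let $L\subset\GL^+(n)$ be the group of lower triangular matrices with positive
diagonal. For the converse we maximize the norm of a semi-invariant, following
Mumford and Brion \cite{Ness,Brion}.

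\begin{lem}[Sufficiency]\label{lem:suf}
Let $\xi\in\Delta(d)$. For all $y$ in a dense subset of $Y$, the orbit closure
$\overline{Ly}$ contains a point $z$ with $S(z)=\diag\xi$.
\end{lem}

\begin{proof}
Write $(d,\xi)=\sum_l\theta_l(\nu^l,\eta^l)$ with $\theta_l>0$ and branching
pairs $(\nu^l,\eta^l)$. Let $\nu^l=\sum_iN_{li}\omega_i$, and let
$u_l\in M(\nu^l)$ be a highest weight vector for $\gl(n)$ of weight $\eta^l$.
Define
\[
f_l(y):=\Big|\Big\langle u_l,\bigotimes\nolimits_iy_i^{\otimes N_{li}}\Big\rangle\Big|,
\qquad f:=\prod_lf_l^{\theta_l}.
\]
Each $f_l^2$ is real analytic and not identically zero. So the continuous
function $f$ is positive on a dense subset of $Y$. For $b\in L$ we have
$b^Tu_l=\big(\prod_jb_{jj}^{\eta^l_j}\big)u_l$, and thus
\[
f(by)=\prod_jb_{jj}^{\xi_j}\,\prod_i|by_i|^{-c_i}\,f(y).
\]
Let $f(y)>0$, and let $z$ maximize $f$ on the compact $L$-invariant set
$\overline{Ly}$. Differentiate $\log f(e^{\tau Z}z)$ at $\tau=0$. By
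\eqref{eq:moment}, $\ip{\diag\xi-S(z)}{Z}=0$ for all lower triangular $Z$. A
symmetric matrix with this property vanishes.
\end{proof}

For openness we must control where the point $z$ lies. The next proof adapts
the uniqueness argument for exponential families known from Birch's theorem
\cite{Birch}.

\begin{lem}[Stability]\label{lem:stab}
Let $y^k\to y$ and $b_ky^k\to z$ in $Y$, with $b_k\in L$. Suppose that
$S(y)=S(z)=\diag\xi$ with $\xi$ decreasing. Then $A(z)=QA(y)Q^T$ for some
$Q\in\SO(n)$.
\end{lem}

\begin{proof}
Append to each of these tuples the lines spanned by
$e_{j+1}\wedge\dots\wedge e_n\in\bigwedge^{n-j}\R^n$ for $1\le j<n$. Give them
the coefficients $c_{n+j}:=\xi_j-\xi_{j+1}\ge0$. The new lines are fixed by
$L$, and they add $\sum_l(\xi_1-\xi_l)Z_{ll}$ to the right side of
\eqref{eq:moment}. Hence the extended tuple $y$ satisfies
\begin{equation}\label{eq:central}
\sum_{i=1}^{2n-1}c_i\ip{Zy_i}{y_i}=\xi_1\tr Z\qquad(Z\in\gl(n)),
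\end{equation}
and so does $z$. This identity is preserved when $\SO(n)$ acts on the whole
extended tuple.

Write $b_k=U_ke^{H_k}V_k$ with $U_k,V_k\in\SO(n)$ and $H_k$ diagonal. Along a
subsequence, $U_k\to U$ and $V_k\to V$. Then
\[
x^k:=V_ky^k\to x:=Vy,\qquad e^{H_k}x^k\to\tilde x:=U^Tz,
\]
and both limits satisfy \eqref{eq:central}. In the $i$-th factor fix an
orthonormal basis of weight vectors, with weights $\chi_{il}$. Let $p^k_{il}$
and $q^k_{il}$ be the squared coordinates of unit representatives of $x^k_i$
and $e^{H_k}x^k_i$. Let $p_{il}$ and $q_{il}$ be their limits. With normalizing
constants $\rho_i^k$ we have
\[
q^k_{il}=p^k_{il}\exp(\ell^k_{il}),\qquad \ell^k_{il}:=2\chi_{il}(H_k)-\rho_i^k .
\]
Now $\sum_l(q_{il}-p_{il})=0$ for each $i$, and \eqref{eq:central} for diagonal
$Z$ gives $\sum_{i,l}c_i(q_{il}-p_{il})\chi_{il}=0$. Therefore
\[
\sum_{i,l}c_i\,(q_{il}-p_{il})\,\ell^k_{il}=0\qquad\text{for every }k.
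\]
If $q_{il}\ne p_{il}$, then $(q_{il}-p_{il})\ell^k_{il}>0$ for large $k$. So
$q_{il}=p_{il}$ whenever $c_i>0$. Since $e^{H_k}$ preserves the signs of the
coordinates, it follows that $\tilde x_i=x_i$ whenever $c_i>0$. Thus
$A(U^Tz)=A(Vy)$, and we take $Q=UV$.
\end{proof}

\begin{theo}[Characterization of the spectra]\label{theo:polytope}
The map $R\mapsto\Lambda(RD)$ sends $\SO(n)$ onto $\Delta(d)$, and it is open
as a map to $\Delta(d)$.
\end{theo}

\begin{proof}
Lemmas~\ref{lem:nec} and~\ref{lem:suf} show that the image is $\Delta(d)$.

Next we prove that $\Lambda:\Orb(d)\to\Delta(d)$ is open. Let
$A_0\in\Orb(d)$, and let $\xi^k\to\xi:=\Lambda(A_0)$ in $\Delta(d)$. It
suffices to lift a subsequence of $(\xi^k)$ to matrices which converge to
$A_0$. After a conjugation, $A_0=A(y)$ with $S(y)=\diag\xi$.
Lemma~\ref{lem:suf} provides $y^k\to y$, $b_k\in L$ and $z^k\in Y$ with
\[
S(z^k)=\diag\xi^k,\qquad \dist(b_ky^k,z^k)\to0.
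\]
Along a subsequence, $z^k\to z$ with $S(z)=\diag\xi$. Take $Q$ from
Lemma~\ref{lem:stab}. The matrices $Q^TA(z^k)Q$ converge to $A_0$, and
$\Lambda$ maps them to $\xi^k$.

Finally, let $\mathcal U\subset\SO(n)$ be open. Orbit maps of compact groups
are open, so $\{UDV^T:V^TU\in\mathcal U\}$ is open in $\Orb(d)$. Its image
under $\Lambda$ is $\{\Lambda(RD):R\in\mathcal U\}$.
\end{proof}

\section{Global and local minimization of isotropic energies}
\label{sec:min}

The three preceding sections now yield the solution of Problem~\ref{prob:opt}.

\begin{theo}\label{theo:main}
In the setting of Problem~\ref{prob:opt} the following holds.
\begin{enumerate}
\item[(a)] If $\phi$ is Schur-convex, in particular if $\Phi$ is convex, then
$\inf_{\SO(n)}W=\inf_{\mathcal A}\phi\circ p$.
\item[(b)] If $\phi$ is strictly Schur-convex, then $R$ is a global minimizer
if and only if $RD$ is orthogonally similar to some $T(\alpha)D$ for which
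$a=(m_i\cos\alpha_i)_i$ minimizes $\phi\circ p$ on $\mathcal A$.
\item[(c)] For arbitrary $\phi$, a rotation $R$ is a local (global) minimizer
if and only if $\Lambda(RD)$ is a local (global) minimizer of $\phi$ on
$\Delta(d)$. If $\Phi$ is convex, every local minimizer is global.
\end{enumerate}
\end{theo}

\begin{proof}
Part (a) follows from Theorem~\ref{theo:major} and \eqref{eq:torus}. In (b),
the matrix $RD$ of a minimizer is minimal, hence paired by
Theorem~\ref{theo:rigid}. Part (a) and \eqref{eq:torus} then give both
implications. For (c), the map $R\mapsto\Lambda(RD)$ is continuous, open and
onto $\Delta(d)$ by Theorem~\ref{theo:polytope}. This proves the equivalence.
A local minimizer of a convex function on the convex set $\Delta(d)$ is global.
\end{proof}

\begin{rem}[The set of minimizers]
Let $D>0$, and let $RD=QT(\alpha)DQ^T$ with $Q\in\OO(n)$. Then $D^2=QD^2Q^T$,
so $Q$ commutes with $D$ and $R=QT(\alpha)Q^T$. If the $d_j$ are distinct, $Q$
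is diagonal and $R$ is itself a block rotation. If moreover $\Phi$ is strictly
convex, the optimal $a$ is unique. There are then exactly $2^k$ minimizers,
where $k$ counts the indices with $|a_i|<m_i$.
\end{rem}

\begin{cor}[All unitarily invariant norms]
The relaxed polar factors $T(\alpha)$ with $m_i\cos\alpha_i=\min(1,m_i)$
minimize $N(\sym(RD-\id))$ on $\SO(n)$ simultaneously for all unitarily
invariant norms $N$.
\end{cor}

\begin{proof}
With the other variables fixed, $N(\diag p(a)-\id)$ is a convex function of
$a_i-1$. It is also even, because exchanging two diagonal entries and changing
their signs preserves $N$. So it is nondecreasing in $|a_i-1|$. Now apply
Theorem~\ref{theo:main}(a).
\end{proof}

\begin{exa}[A different bifurcation criterion]
The proof of part (a) allows the value $+\infty$. Let $D>0$, and let
$\Phi(S)=\frac12\|S\|^2-\log\det S$ for positive definite $S$, with
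$\Phi=+\infty$ otherwise. The $i$-th block contributes
$a_i^2+\delta_i^2-\log(a_i^2-\delta_i^2)$ for $a_i>\delta_i$. The optimal
center is $a_i=\min\big(m_i,\sqrt{1+\delta_i^2}\big)$. Thus the $i$-th plane is
rotated exactly when $d_{2i-1}d_{2i}>1$, that is, when its area is increased.
\end{exa}

For the energy of Theorem~\ref{theo:BFN}, part (c) says that the relaxed polar
factors are the only local minimizers. The local maximizers, found for $n\le3$
in \cite{BCC}, complete the classification of its local extrema.

\begin{prop}[Local maximizers]
Let $d_1>\dots>d_n>0$. The local maximizers of $\|\sym(RD-\id)\|^2$ are the
matrices $\diag(\epsilon_1,\dots,\epsilon_n)\in\SO(n)$ with
$\epsilon_id_i+\epsilon_jd_j\notin[0,2]$ for all $i<j$.
\end{prop}

\begin{proof}
At a local maximizer, Lemma~\ref{lem:block} applies with $H=\sym(RD)-\id$. No
proper block occurs, since the energy is strictly convex in its center. So $RD$
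is symmetric with square $D^2$, and $R=\diag(\epsilon)$.

Every such $R$ is critical. Conjugation by diagonal sign matrices fixes $R$ and
preserves the energy. It acts on the directions $E_{ij}-E_{ji}$, $i<j$, by
distinct characters. Hence the Hessian is diagonal in these directions. Along
the rotation in the $(i,j)$-plane, the energy is
$2(m\cos\theta-1)^2+\text{const}$, where
$m=(\epsilon_id_i+\epsilon_jd_j)/2\ne0$. Its second derivative at $\theta=0$ is
$-4m(m-1)$, which is negative for $m\notin[0,1]$. For $0<m\le1$, the point
$\theta=0$ is a strict minimum along this curve.
\end{proof}

\section{Global minimization of the complete quadratic Cosserat energy}
\label{sec:quad}

Let $\mu>0$, $\mu_c\ge0$ and $\kappa\ge0$. We introduce $\gamma:=\mu-\mu_c$ and
the Lam\'e constant $\lambda:=\kappa-2\mu/n$. With $S=\sym(RD)$, $K=\skw(RD)$
and $\tau=\tr(RD)$, identity \eqref{eq:pyth} turns \eqref{eq:quad} into
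\begin{align}
W_{\rm q}&=\gamma\|S\|^2+\tfrac\lambda2\tau^2-n\kappa\tau
+\mu_c\|D\|^2+\tfrac12\kappa n^2\label{eq:q1}\\
&=-\gamma\|K\|^2+\tfrac\lambda2\tau^2-n\kappa\tau
+\mu\|D\|^2+\tfrac12\kappa n^2.\label{eq:q2}
\end{align}
Put $d_*:=d_n$ for odd $n$, and $d_*:=0$ for even $n$.

\begin{theo}[The range $\mu>\mu_c$]\label{theo:quad}
Let $\gamma>0$ and $b:=\frac12(n\kappa-\lambda d_*)$. For those
$k\in\{0,\dots,h\}$ with $\gamma+k\lambda>0$ put
\[
c_k:=\frac{|b|-\lambda\sum_{i>k}m_i}{\gamma+k\lambda},
\qquad\text{and let}\qquad
c:=\begin{cases}\max_kc_k,&\lambda\ge0,\\ \min_kc_k,&\lambda<0.\end{cases}
\]
If $b\ne0$, then $R$ minimizes $W_{\rm q}$ if and only if $RD$ is orthogonally
similar to some $T(\alpha)D$ with
\begin{equation}\label{eq:angles}
m_i\cos\alpha_i=\sgn(b)\,\min(c,m_i),\qquad 1\le i\le h .
\end{equation}
\end{theo}

\begin{proof}
By \eqref{eq:q1}, the function $\phi$ is strictly Schur-convex, so
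Theorem~\ref{theo:main}(b) applies. With $\Sigma:=\sum_ia_i$ we have
$\phi(p(a))=2q(a)+\text{const}$, where
\[
q(a):=\gamma|a|^2+\lambda\Sigma^2-2b\Sigma .
\]
Put $u=(b-\lambda\Sigma)/\gamma$, so that $\partial_iq=2\gamma(a_i-u)$. At a
minimizer, each $a_i$ is therefore the point of $[-m_i,m_i]$ nearest to $u$.
Thus $a=\pm a(x)$ for some $x\ge0$, where $a(x)_i:=\min(x,m_i)$. Comparing
$q(a)$ with $q(-a)$ shows that the sign can be taken to be that of $b$.

Along the curve $x\mapsto\sgn(b)\,a(x)$ we have, except at finitely many points,
\[
\frac{dq}{dx}=2\,\#\{i:m_i>x\}\,\big(g(x)-|b|\big),\qquad
g(x):=\gamma x+\lambda\sum_i\min(x,m_i).
\]
Since $m_1\ge\dots\ge m_h$, the function $g$ is the minimum (if $\lambda\ge0$)
or the maximum (if $\lambda<0$) of the affine functions
$(\gamma+k\lambda)x+\lambda\sum_{i>k}m_i$, $0\le k\le h$. Those with
$\gamma+k\lambda\le0$ are nonpositive for $x\ge0$. Hence
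$\{x\ge0:g(x)\le|b|\}=[0,c]$. Moreover $g(0)=0<|b|$, and $g$ is strictly
increasing or convex, so $g<|b|$ on $[0,c)$. The curve is constant for
$x\ge m_1$. It follows that $\sgn(b)\,a(c)$ is the unique minimizer of $q$.
\end{proof}

\begin{rem}[Borderline cases]
For $b=0$, the same computation gives \eqref{eq:angles} with either common sign
in place of $\sgn(b)$. Further minimizers occur only if $g$ vanishes on
$[0,c]$, and then $c$ may be replaced by any number in that interval. For
$\gamma=0$, the energy depends on $\tau$ alone. By Theorem~\ref{theo:major},
$\tau$ ranges over the interval $|\tau-d_*|\le2\sum_im_i$. A rotation is then
optimal exactly when $\tau$ minimizes $\frac\lambda2\tau^2-n\kappa\tau$ there.
\end{rem}

\begin{rem}[Local minimizers]
The right side of \eqref{eq:q1} is convex in $S$ exactly when
$\mu_c\le\min(\mu,n\kappa/2)$. In this range, all local minimizers of
$W_{\rm q}$ are global by Theorem~\ref{theo:main}(c).
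\end{rem}

\begin{exa}[Dimension three]
Let $d_1>d_2>d_3>0$, $\gamma>0$ and $\gamma+\lambda>0$. The optimal rotations
turn about $e_3$, and the cosine of their angle is the point of $[-1,1]$
nearest to
\[
\frac{3\kappa-\lambda d_3}{(\mu-\mu_c+\lambda)(d_1+d_2)} .
\]
For $(\mu,\mu_c,\lambda)=(1,0,0)$ this is the known value $2/(d_1+d_2)$. For
$\lambda\ne0$ the angle also depends on the stretch along the axis. It exceeds
$\pi/2$ in absolute value when $\lambda d_3>3\kappa$.
\end{exa}

For $\mu<\mu_c$ the energy is no longer Schur-convex, and the answer has a
combinatorial character.

\begin{theo}[The range $\mu<\mu_c$]\label{theo:hard}
Let $\gamma<0$.
\begin{enumerate}
\item[(a)] If $R$ minimizes $W_{\rm q}$, then $RD$ is orthogonally similar to
$(\Rot(\theta)\oplus\id_{n-2})\diag(d')$. Here $d'$ arises from $d$ by a
permutation and an even number of sign changes, and
\[
\sin\theta=0\qquad\text{or}\qquad
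(\gamma+\lambda)(d_1'+d_2')\cos\theta=n\kappa-\lambda\sum_{j\ge3}d_j' .
\]
The minimum is the least of the finitely many energies of these matrices.
\item[(b)] If $\lambda\le0$ and $D>0$, then $R=\id$ is optimal.
\item[(c)] Fix rational numbers $\mu_c>\mu>0$ and $\lambda>0$. Then computing
$\min W_{\rm q}$ from $n$ and a rational matrix $D>0$ is NP-hard.
\end{enumerate}
\end{theo}

\begin{proof}
(a) By \eqref{eq:q1}, Lemma~\ref{lem:block} applies with
$H=2\gamma S+(\lambda\tau-n\kappa)\id$. Suppose there are two proper blocks.
Moving their centers by opposite amounts preserves $\tau$, and the energy is
strictly concave along this motion. This is impossible at a minimizer. So there
is at most one proper block, which gives the stated form.

As a function of the center $a=\frac12(d_1'+d_2')\cos\theta$, the energy is
\[
2(\gamma+\lambda)a^2-2\Big(n\kappa-\lambda\sum_{j\ge3}d_j'\Big)a+\text{const}.
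\]
For a proper block its derivative must vanish, which is the stated equation.
This quadratic has at most one critical value. All the listed matrices belong
to $\Orb(d)$, so the last assertion follows.

(b) We have $|\tau|\le\tr D$. Hence each of the first three terms of
\eqref{eq:q2} is smallest at $R=\id$.

(c) Put $\tau_*=n\kappa/\lambda=n+2\mu/\lambda$. By \eqref{eq:q2},
\[
W_{\rm q}=|\gamma|\,\|K\|^2+\tfrac\lambda2(\tau-\tau_*)^2+W_*,\qquad
W_*:=\mu\|D\|^2+\tfrac12\kappa n^2-\tfrac\lambda2\tau_*^2 .
\]
So the minimum equals $W_*$ if and only if $\Orb(d)$ contains a symmetric
matrix of trace $\tau_*$. This means $\sum_j\epsilon_jd_j=\tau_*$ for some
signs with product $1$.

The NP-complete problem \textsc{Partition} \cite{Karp} asks whether given
positive integers $z_1,\dots,z_r$ have a vanishing signed sum. We may assume
that $r$ is odd, because appending $Z,Z,2Z$ with $Z=\sum_jz_j$ does not change
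the answer. Let $n=r+1$, and let $D$ have the entries
$\tau_*,3\tau_*z_1,\dots,3\tau_*z_r$ in decreasing order. The trace condition
becomes $\epsilon_0+3\sum_{j\ge1}\epsilon_jz_j=1$. It holds exactly when
$\epsilon_0=1$ and $\sum_{j\ge1}\epsilon_jz_j=0$. Since $r$ is odd, the product
of the signs can be made $1$ by reversing $\epsilon_1,\dots,\epsilon_r$ if
necessary. Thus $\min W_{\rm q}=W_*$ if and only if the instance is solvable.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

For convex $\Phi$, Theorem~\ref{theo:main} reduces Problem~\ref{prob:opt} to a
convex problem on a box of dimension $\lfloor n/2\rfloor$. For arbitrary $\Phi$
it gives a reduction to the polytope $\Delta(d)$, but no closed formula. By
Theorem~\ref{theo:hard}(c), there is no polynomial-time solution even for all
quadratic $\Phi$, unless $\mathrm P=\mathrm{NP}$.

Two matters are not settled here. For $n\ge4$ we describe $\Delta(d)$ with
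auxiliary variables and do not list its facets. Also, the skew-symmetric part
may enter our energies only through its Frobenius norm. A more general
dependence would require at least the joint range of the spectra of $\sym(RD)$
and $\skw(RD)$.

\end{document}
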